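# Continuous Computational Social Choice: Axiomatic Barriers to Tractable Bribery

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the society continuum of Koutecký, Melissinos, Vu and Sabater, an attacker may bribe or delete any fraction of a voter type. This makes bribery and voter deletion polynomial-time solvable for every scoring rule and for Condorcet's rule. We show that such tractability is incompatible with standard axioms.

Both attacks are NP-hard in the continuum, with unit prices, for every neutral Paretian rule that depends only on the majority relation. They are also NP-hard for every Condorcet-consistent rule with positive involvement. Our proofs cover Copeland, maximin, Schulze and ranked pairs, and show NP-completeness for Dodgson and Young. Swap bribery with general costs is NP-hard for all these rules, and for every neutral pairwise rule that never elects a covered candidate.

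Condorcet consistency alone does not force hardness. Bribery and voter deletion are polynomial for Black's rule, and swap bribery with general costs is polynomial for Condorcet's rule.

## 1 Introduction

An election can be hard to attack for two different reasons. The attacker may face a difficult rounding problem because voters are indivisible. Alternatively, the voting rule itself may force a difficult combinatorial choice. In a large electorate, where campaigns are planned in percentages, the second reason is the one that matters.

Koutecký, Melissinos, Vu and Sabater [14] separate the two by making the population divisible. In their *society continuum*, many NP-hard attacks on scoring rules, Bucklin's rule and Condorcet's rule become linear programs. Condorcet's rule, however, often elects nobody, and their algorithms do not reach the rules that complete it. They single out Copeland's rule as a test of their framework. They also ask whether bribery under Dodgson's rule, which is hard for a class above NP in discrete elections, becomes NP-complete or easier.

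We answer both questions and address the general one behind them: which voting rules can the continuum make tractable?

### 1.1 Our Contribution

Definitions are in Section 2. As in [14], the subscript $\infty$ marks a continuous problem. Our main result is Theorem 4:

> *Bribery$_\infty$ and CCDV$_\infty$ are NP-hard for every neutral, majoritarian, Paretian rule, and for every Condorcet-consistent rule with positive involvement. For Dodgson's and Young's rules they are NP-complete.*

**Techniques.** A reduction for a whole class of rules must produce societies whose outcome follows from the axioms. In our no-instances, every attack leaves a rival that disqualifies the preferred candidate. In our yes-instances, some attack either disqualifies everybody else or makes the preferred candidate symmetric to all remaining contenders. Integrality is enforced by giving a rival two possible opponents, such that splitting the effort between them is useless.

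**Tractable cases.** Swap Bribery$_\infty$ with general costs is polynomial for Condorcet's rule, by a minimum cut computation (Theorem 1). This settles both open Condorcet entries in Table 1 of [14]. A connectedness argument gives polynomial algorithms for Black's rule (Theorem 2). All the attacks of [14] are in NP for Dodgson and Young (Theorem 3).

**Hardness.** Swap Bribery$_\infty$ with general costs is hard for every rule in the main theorem. It is also hard for every neutral pairwise rule that avoids covered candidates (Theorem 5), which extends the Borda hardness theorem of [14] to a whole class. Finally, it is hard for every rule that elects only weak Condorcet winners when these exist (Theorem 6). So Condorcet's rule is tractable, but none of its completions is. Our gaps also rule out additive approximations in discrete elections (Corollary 1).

| Rule | Bribery$_\infty$, CCDV$_\infty$ | Swap Bribery$_\infty$, general costs |
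|---|---|---|
| Condorcet | P [14] | **P** |
| Borda | P [14] | NP-hard [14] |
| Black | **P** | **NP-hard** |
| Nanson, Baldwin | open | **NP-hard** |
| Copeland, uncovered set | **NP-hard** | **NP-hard** |
| maximin, Schulze, ranked pairs, Split Cycle | **NP-hard** | **NP-hard** |
| Dodgson, Young | **NP-complete** | **NP-complete** |

*Table 1. Attacks in the continuum. Bold entries are proved here.*

### 1.2 Related Work

**Discrete attacks.** Discrete hardness is known rule by rule, for example for Copeland [9], maximin [7], Schulze and ranked pairs [19], and the uncovered set [2]. Deleting voters under Young's rule is $\Sigma_2^p$-complete [10]. The closest general result is due to Faliszewski, Hemaspaandra and Hemaspaandra [8, Theorem 3.6]: deleting *weighted* voters is NP-hard for every Condorcet-consistent rule. Their reduction from Partition depends on indivisibility, and Theorem 2 shows that the statement has no continuous analogue unless P = NP.

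**Axioms.** Brandt, Geist and Harrenstein [5] showed that Paretian majoritarian rules refine the McKelvey uncovered set. Pérez [20], adapting an argument of Moulin [18], showed that Condorcet consistency and positive involvement force a rule to refine what is now called the defensible set [12, 13]. Covering with respect to margins is due to Dutta and Laslier [6].

**Convexity and cuts.** Copeland's winner region needs exponentially many convex pieces [14]. This excludes one algorithmic method but does not prove hardness. Using a nonconvex constraint to force integrality is familiar from constraint satisfaction over the reals [4]. Our swap gadget is a variant of the linear 3-cut problem [1].

## 2 Preliminaries

**Societies and attacks.** Let $C$ be a set of $m$ candidates. A *society* assigns nonnegative masses to the rankings of $C$. The input lists $\tau$ voter types, each with a ranking, a rational mass and a cost function $\pi_i$. A *move* sends portions of each type to new rankings, paying $\pi_i(\rho)$ per unit sent to $\rho$. Given a candidate $c^*$ and a budget, we ask whether some affordable move makes $c^*$ one of the winners.

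- In *Bribery*, any change of ranking costs 1 per unit. In *priced Bribery*, the price depends on the type.
- In *CCDV*, mass may only be deleted. Our hardness results use price 1.
- In *Shift Bribery*, only $c^*$ may be moved, and only upwards.
- In *Swap Bribery*, each type has a cost $\delta(a,b)\in\mathbb Q_{\ge0}\cup\{\infty\}$ for every pair, and pays the sum over the inverted pairs. A pair of cost $\infty$ is *frozen*.

The *margin* $M(a,b)$ is the mass ranking $a$ above $b$ minus the mass ranking $b$ above $a$, with $M(a,a)=0$. We say that $a$ *beats* $b$ if $M(a,b)>0$. A *Condorcet winner* beats all other candidates, and a *weak Condorcet winner* is unbeaten. We write $M'$ for the margins after a move.

We use McGarvey's construction [17]. Take a ranking with $a$ immediately above $b$. Form a second ranking by reversing it and then restoring the order of $a$ and $b$. One unit of each adds 2 to $M(a,b)$ and affects no other pair. Hence every antisymmetric matrix is the margin matrix of a society.

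**Voting rules.** A *rule* selects a nonempty set of winners in every society. The one exception is Condorcet's rule, which, as in [14], selects the weak Condorcet winners. Everybody wins in the empty society. A rule is:

- *neutral* if renaming the candidates renames the winners;
- *Paretian* if it never elects $c$ when the entire nonempty society ranks some fixed candidate above $c$;
- *pairwise* if it depends only on $M$ and the total mass;
- *majoritarian* if it depends only on the signs of the margins;
- *Condorcet-consistent* if a Condorcet winner is always the only winner.

It has *positive involvement* if a winner remains a winner when we add any mass of a ranking that puts this candidate first.

A candidate $t$ *covers* $c$ if $M(t,c)>0$ and $M(t,w)\ge M(c,w)$ for all $w$. It *majority-covers* $c$ if the same holds with margins replaced by their signs. Covering implies majority-covering.

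**Lemma 1** ([5]). *A Paretian majoritarian rule never elects a majority-covered candidate.*

*Proof.* Let $t$ majority-cover $c$. Realize the margins $2\operatorname{sgn}M$ on $C\setminus\{t\}$ by a nonempty society, and insert $t$ immediately above $c$ in every ranking. For each other candidate $w$, add $\operatorname{sgn}M(t,w)-\operatorname{sgn}M(c,w)$ units of each of
$$t\succ w\succ c\succ R\qquad\text{and}\qquad \overleftarrow R\succ t\succ c\succ w,$$
where $R$ orders the remaining candidates and $\overleftarrow R$ is its reverse. The result has the original signs, and everybody ranks $t$ above $c$. ∎

Let $L(y)=\max_w M(w,y)\ge0$ be the worst defeat of $y$. A candidate $c$ is *defensible* if $M(y,c)\le L(y)$ for all $y$.

**Lemma 2** ([12, 20]). *A Condorcet-consistent rule with positive involvement elects only defensible candidates.*

*Proof.* Suppose that $c$ wins and $L(y)<\lambda<M(y,c)$. Add mass $\lambda$ of a ranking that begins $c\succ y$. Then $c$ still wins, but $y$ is a Condorcet winner. ∎

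Maximin minimizes $L$, so its winners are defensible. So are the winners of Schulze, ranked pairs, Split Cycle and Stable Voting [12].

The *Dodgson score* of $y$ is the least mass-weighted number of upward swaps of $y$ that makes $y$ unbeaten. The *Young score* is the least mass whose deletion makes $y$ unbeaten. Both rules elect the candidates of minimum score, and both scores are computed by linear programs [14, 21]. Put $D(y)=\sum_w\max\{0,M(w,y)\}$. The first part of the next lemma is a continuous form of an observation in [16].

**Lemma 3.** *The Dodgson score of $y$ is at least $D(y)/2$, with equality if, for every $w$, mass at least $M(w,y)/2$ ranks $w$ immediately above $y$. The Young score is at least $L(y)$, with equality if mass at least $L(y)$ ranks $y$ last.*

*Proof.* Swapping one unit changes a single margin by 2. Deleting one unit changes each margin by at most 1. Under the stated assumptions, the bounds are attained by swapping adjacent pairs, or by deleting rankings with $y$ last. ∎

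**Linear programming with oracles.** We use the configuration LP method of [14], which rests on [11, Theorem 6.4.9 and Lemma 6.5.15]. Consider an LP over moves that minimizes or bounds the cost and imposes polynomially many linear constraints on the resulting society. The constraints have polynomial encoding length and may include a slack variable to be maximized. This LP is solvable in polynomial time whenever its *pricing problem* is: given a type $i$, a number $\theta\ge0$ and a linear combination $\psi(\rho)$ of the constraint coefficients, minimize $\theta\pi_i(\rho)-\psi(\rho)$ over the destinations $\rho$ of finite cost.

## 3 Positive Results

Pricing is easy when all constraints concern the margins of one candidate.

**Lemma 4.** *Given an initial ranking $\sigma$, swap costs, a candidate $e$ and rational weights $w_d$, a ranking $\rho$ minimizing $\pi(\rho)+\sum_{d\succ_\rho e}w_d$ can be found in polynomial time.*

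*Proof.* Fix the set $S$ of candidates above $e$. The cheapest such ranking keeps the order of $\sigma$ on both sides of $e$, since it inverts only pairs that every such ranking inverts. Its objective value is
$$\sum_{\substack{a\succ_\sigma b\\ b\in S,\ a\notin S\cup\{e\}}}\delta(a,b)+\sum_{\substack{e\succ_\sigma b\\ b\in S}}\delta(e,b)+\sum_{\substack{a\succ_\sigma e\\ a\notin S}}\delta(a,e)+\sum_{d\in S}w_d .$$
The first sum is a directed cut function of $S$ with nonnegative capacities. The other terms each depend on the membership of one candidate. One minimum cut computation minimizes the total. ∎

**Theorem 1.** *Condorcet-Swap Bribery$_\infty$ with general costs is in P.*

*Proof.* The constraints are $M'(c^*,d)\ge0$ for all $d$. Their pricing problem is Lemma 4 with $e=c^*$. ∎

For a scoring vector $s$, let $\mathrm{Black}_s$ elect the Condorcet winner if there is one, and the winners under $s$ otherwise. The Borda vector gives Black's rule [3].

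**Theorem 2.** *For $\mathrm{Black}_s$, priced Bribery$_\infty$, CCDV$_\infty$ and Shift Bribery$_\infty$ are in P. If $s$ is constant, so is Swap Bribery$_\infty$ with general costs.*

*Proof.* Assume $m\ge2$. Let $K$ be the convex set of affordable moves after which $c^*$ wins under $s$. We claim that $c^*$ can be made a winner if and only if one of the following holds:

1. Some affordable move makes $c^*$ the Condorcet winner.
2. For every $d\ne c^*$, there are a candidate $e\neq d$ and a move in $K$ with $M'(e,d)\ge0$.

Necessity is immediate, and the first condition is clearly sufficient. Suppose the second holds. Let $U_d$ be the set of moves that make $d$ the Condorcet winner. These sets are open and pairwise disjoint. The set $K$ is nonempty, connected, and not contained in any $U_d$ with $d\ne c^*$. Hence some move in $K$ avoids all these sets, and it makes $c^*$ win.

The first condition is one LP, which maximizes a common lower bound on the margins of $c^*$. The second consists of at most $m^2$ LPs. For CCDV and Shift Bribery they have polynomial size.

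For priced Bribery, pricing amounts to maximizing $\psi$ and comparing with the initial ranking. In the first LP this is Lemma 4 with zero costs. In the others, $\psi$ is a weighted sum of scores plus a term for the order of $d$ and $e$. We try all positions of these two candidates and sort the rest by weight.

For constant $s$, the score constraints disappear, and Lemma 4 prices every LP under swap costs. ∎

**Theorem 3.** *For Dodgson's and Young's rules, all the attacks of Section 2 are in NP.*

*Proof.* The score LP of a candidate $y$ divides the mass of each ranking $\rho$ among at most $m+1$ options $j$: shifting $y$ by some amount, or keeping or deleting the vote. An option has an integer cost $a_{\rho j}\le m$ and contributes a vector $v_{\rho j}\in\{-1,0,1\}^{m-1}$ to the margins of $y$. By duality, the score of $y$ in a society $\nu$ is
$$\max_{\lambda\ge0}\sum_\rho\nu_\rho\,\varphi_y(\rho,\lambda),\qquad \varphi_y(\rho,\lambda)=\min_j\,(a_{\rho j}-\lambda\cdot v_{\rho j}).$$
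The objective is linear on each cell of an arrangement of hyperplanes in the nonnegative orthant. These hyperplanes have integer coefficients of size $O(m)$. The maximum is therefore attained at a vertex, which has polynomial encoding length by Cramer's rule.

Fix a successful move, and choose such a maximizer $\lambda^y$ for each $y\ne c^*$. Consider the LP with a variable $z_{i\rho j}\ge0$ for each type $i$, finite-cost destination $\rho$, and option $j$ of $c^*$. Mass deleted by the attack has zero coefficients $a$, $v$ and $\varphi$. Impose mass conservation, the budget, and
$$\sum z_{i\rho j}v_{\rho j}\ge0,\qquad \sum z_{i\rho j}a_{\rho j}\le\sum z_{i\rho j}\varphi_y(\rho,\lambda^y)\quad(y\ne c^*).$$
The fixed move shows that this LP is feasible. Every solution gives a successful move, by weak duality. A basic solution has at most $\tau+2m$ nonzero entries, all of polynomial encoding length. We guess it and verify the scores by linear programming. ∎

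## 4 Hardness Results

**Theorem 4.** *Bribery$_\infty$ and CCDV$_\infty$ with unit prices are NP-hard for:*

- *(a) every neutral, majoritarian, Paretian rule;*
- *(b) every rule that elects only defensible candidates, and hence every Condorcet-consistent rule with positive involvement;*
- *(c) Dodgson's and Young's rules, for which they are NP-complete.*

*The reductions are many-one and use polynomially bounded integer masses.*

Part (a) includes Copeland's rule with any value in $[0,1]$ for a tie.

Borda's rule is neutral and Paretian and has positive involvement, yet it is tractable [14]. So we cannot drop "majoritarian" or "Condorcet-consistent". By Theorem 2, we cannot drop "Paretian" (take $s$ constant) or "positive involvement" (take Black's rule).

### 4.1 The Bridge: Vertex Cover to Rivals

Let $(G=(V,E),k)$ be a Vertex Cover instance. Adding isolated vertices, assume $1\le k\le|V|/2$. Set $\kappa=0$ for CCDV and $\kappa=1$ for Bribery, and put
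$$W=40(k+1),\qquad \beta=k(W+30),\qquad \omega=(1+\kappa)\beta,\qquad \Gamma=20\beta .$$
The budget is $\beta$. An *attack* removes mass $b\le\beta$ and adds mass $\kappa b$, so it changes each margin by at most $\omega$.

Some candidates are *rivals*. There is a rival $t_v$ for each vertex and a rival $t_{uv}$ for each edge. There are also one or more *P-guards* and one or more *Q-guards*. Each rival $t$ has two disjoint nonempty sets $P_t,Q_t$ of non-rivals, called its *checkers*. Different rivals may share checkers. We fix a P-guard $g$ and a Q-guard $g'$ and require $P_g\cap Q_{g'}=\emptyset$.

For every vertex $v$, the society contains two *selector* rankings: $h_v$ with mass $W$, and $h'_v$ with mass 30. In a selector, each rival is *high* ($t\succ P_t\succ Q_t$), *middle* ($P_t\succ t\succ Q_t$) or *low* ($P_t\succ Q_t\succ t$). Each checker $u$ of $t$ has a *demand* $d(u,t)$.

| Rival | Position in the selectors | Demand on $P_t$ | Demand on $Q_t$ |
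|---|---|---|---|
| $t_v$ | high in $h_v$, low in $h'_v$, otherwise middle | $W$ | $\beta$ |
| $t_{uv}$ | high in $h'_u$ and $h'_v$, otherwise middle | $30$ | $2\beta$ |
| P-guard | always high | $\beta$ | $2\beta$ |
| Q-guard | always middle | $2\beta$ | $\beta$ |

For an even parameter $\Theta\ge0$, we prescribe
$$M(u,t)=\Theta+(1-\kappa)\beta-2d(u,t)\qquad(u\in P_t\cup Q_t).\tag{1}$$
Each application chooses $\Theta$ and all other margins as polynomially bounded even integers. It also completes the selectors and fixes a ranking $\rho^*$ in which every rival is below its checkers.

The margins are realized by padding voters. Since all voters have the same price, we must make the padding unattractive to the attacker. Call a ranking *safe* if $P_g\succ g$ or $Q_{g'}\succ g'$.

**Lemma 5.** *The prescribed margins can be realized in polynomial time by adding safe rankings with integer masses to the selectors.*

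*If all checker sets are singletons, we can also ensure the following for any polynomially bounded $\Lambda$. For all $a\ne b$, mass at least $\Lambda$ ranks $a$ immediately above $b$, and mass at least $\Lambda$ ranks $b$ last.*

*Proof.* Let $F$ be the prescribed matrix minus the margin matrix of the selectors. Its entries are even. The selectors have total mass at least $2\beta$, and they all rank $g$ above $P_g$ and $g'$ above $Q_{g'}$. By (1), $F(p,g)\ge0$ for $p\in P_g$ and $F(q,g')\ge0$ for $q\in Q_{g'}$.

For every positive entry $F(a,b)$, we add a McGarvey pair with mass $F(a,b)/2$ on each ranking. Put $X=P_g\cup\{g\}$ and $X'=Q_{g'}\cup\{g'\}$. By symmetry, assume $\{a,b\}\not\subseteq X'$.

Order $X$ with $g$ last and $X'$ with $g'$ first. If $a,b\in X$, then $a\ne g$, so we can put $a$ immediately before $b$ in the order of $X$. Interleave both orders with the remaining candidates so that $a$ is immediately above $b$. This ranking has $P_g\succ g$, and its McGarvey partner has $Q_{g'}\succ g'$. Both are safe.

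With singleton checker sets, $X$ and $X'$ are disjoint pairs. Any one prescribed adjacency or last place is then compatible with exactly one of $P_g\succ g$ and $Q_{g'}\succ g'$ holding. Such a ranking and its reverse are both safe, and adding equal masses of them changes no margin. ∎

For a checker $u$ of $t$, write $\Delta(u,t)=M'(u,t)-\Theta$. If $S$ is a vertex cover of size $k$, its *canonical attack* removes all of $h_v$ and $h'_v$ for $v\in S$. In Bribery it replaces them by $\rho^*$. Its cost is $\beta$.

**Lemma 6.**

1. *After a canonical attack, every rival has $\Delta\ge0$ on one of its checker sets, and $-4\beta\le\Delta\le-60$ on the other. The former set is $P_t$ for edge rivals, P-guards and rivals $t_v$ with $v\in S$. It is $Q_t$ for the remaining rivals.*
2. *If $G$ has no vertex cover of size $k$, then after every attack some rival has $\Delta<-6$ for all its checkers.*

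*Proof.* Let $b$ be the removed mass, and let $y(u,t)$ be the removed mass that ranks $t$ above $u$. Removal adds $2y-b$ to $M(u,t)$, and the new votes add at most $\kappa b$. Hence
$$\Delta(u,t)\le2\bigl(y(u,t)-d(u,t)\bigr)+(\beta-b).\tag{2}$$
For a canonical attack, $\Delta=2(y-d)$ exactly. Part 1 now follows from the table.

For part 2, suppose every rival has a checker with $\Delta\ge-6$. By (2), this checker cannot have demand $2\beta$. In particular, it is some $p\in P_g$ for $g$ and some $q\in Q_{g'}$ for $g'$.

Let $b_0$ be the removed padding mass. Safety gives $y(p,g)+y(q,g')\le2b-b_0$. Adding (2) for the two guards yields
$$(\beta-b)+b_0\le6.$$
Applying (2) again, $\Delta(u,t)\ge-6$ implies that the removed *selector* mass ranking $t$ above $u$ is at least $d(u,t)-9$.

Write $x(h)$ for the removed mass of selector $h$. The total removed mass is at most $\beta$, so the vertex rivals give
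$$x(h_v)\ge W-9\quad\text{or}\quad x(h'_v)\le9\qquad(v\in V).$$
The edge rivals give $x(h'_u)+x(h'_v)\ge21$ for every edge $uv$. Thus $S=\{v:x(h_v)\ge W-9\}$ is a vertex cover. Finally,
$$|S|(W-9)\le k(W+30)<(k+1)(W-9),$$
so $|S|\le k$, a contradiction. ∎

### 4.2 Hardness for Majoritarian Rules

Let $H$ be the tournament on $\mathbb Z_3^2$ in which $(i,j)$ beats $(i',j')$ if $i'=i+1$, or if $i'=i$ and $j'=j+1$. Form $H_N$ by replacing each vertex with a transitive tournament $C_{ij}$ on $N$ candidates. We call $C_{ij}$ a *cluster* and its first candidate its *head*.

Every other member of a cluster is majority-covered by the head. Translations of $\mathbb Z_3^2$ give automorphisms of $H_N$ that permute the heads transitively. By Lemma 1 and neutrality, a rule in class (a) elects all nine heads whenever the majority relation is $H_N$.

*Proof of Theorem 4(a).* Put $N=|V|+|E|+1$. The candidates are the seven clusters other than $C_{02}$ and $C_{20}$, together with $2N$ rivals. We use $N-k-|E|$ P-guards and $N-|V|+k$ Q-guards. The preferred candidate $c^*$ is the head of $C_{00}$. All rivals have the checker sets
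$$P=C_{01}\cup C_{21},\qquad Q=C_{10}\cup C_{11}\cup C_{12}.$$
The reason for this choice is that in $H_N$, the cluster $C_{02}$ loses to $P$ and beats $Q$, while $C_{20}$ beats $P$ and loses to $Q$. Both beat $C_{00}$ and lose to $C_{22}$, and $C_{20}$ beats $C_{02}$.

Take $\Theta=2$. The following victories have margin $\Gamma$, so no attack can alter them:

- the arcs of $H_N$ among the seven clusters;
- every rival over $C_{00}$, and $C_{22}$ over every rival;
- the arcs of a linear order on the rivals, except those between two vertex rivals. This order begins with the Q-guards, continues with the vertex rivals, and ends with the edge rivals and P-guards.

Number the vertices. For $u<v$, put $M(t_u,t_v)=(1-\kappa)\beta-W$.

Each selector lists the high rivals, $P$, the middle rivals, $Q$, the low rivals, and then everybody else. Vertex rivals in the same group appear in increasing order. They also appear in increasing order in $\rho^*$.

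Suppose $S$ is a vertex cover of size $k$. For $u<v$, the only selectors ranking $t_v$ above $t_u$ are $h_v$ and $h'_u$. After the canonical attack,
$$M'(t_u,t_v)=-W+2W\,[v\in S]+60\,[u\in S].$$
This is positive if $v\in S$ and negative otherwise. The rivals therefore form a transitive tournament, in this order:

1. the Q-guards;
2. the $t_v$ with $v\notin S$, in decreasing order;
3. the $t_v$ with $v\in S$, in increasing order;
4. the edge rivals and P-guards.

By Lemma 6(1), the first $N$ rivals beat $P$ and lose to $Q$, and the last $N$ do the opposite. They play the roles of $C_{20}$ and $C_{02}$. The majority relation is $H_N$, so $c^*$ wins.

Suppose there is no such cover. By Lemma 6(2), after every attack some rival $t$ beats all of $P\cup Q\cup C_{00}$. This set contains $c^*$ and everybody whom $c^*$ beats. Moreover, $c^*$ ties with nobody. So $t$ majority-covers $c^*$, and $c^*$ loses. ∎

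*Remark.* The successful attack produces no majority ties, and in the other case $c^*$ stays covered however ties are broken. The proof thus applies to every tournament solution inside the uncovered set, with any way of breaking majority ties. Examples are the Banks set, the minimal covering set and the bipartisan set.

### 4.3 Hardness for Defensible Rules, Young and Dodgson

Now use one guard of each kind, and number the rivals $t_1,\dots,t_r$. Each rival has two private checkers, which together with it form its *block*. Selectors list the blocks in the order $r,\dots,1$ and put $c^*$ last. The ranking $\rho^*$ puts $c^*$ first and lists the blocks in the order $1,\dots,r$.

A canonical attack then raises $M(c^*,x)$ for every $x\ne c^*$ by $\omega$, the largest possible amount. It does the same to $M(t_i,t_j)$ for $i<j$.

*Proof of Theorem 4(b).* The candidates are $c^*$, the rivals and the checkers. Take $\Theta=\Gamma$. For all rivals $t$ and checkers $u$, set
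$$M(t,c^*)=\Gamma-4+\omega,\qquad M(c^*,u)=\Gamma-2-\omega .$$
All margins not fixed here or in (1) are zero.

After a canonical attack, $L(c^*)=\Gamma-4$. Every checker $u$ has $L(u)=M'(c^*,u)=\Gamma-2>L(c^*)$, so no checker is defensible. Every rival loses to one of its checkers $u$ by at least $\Gamma>L(u)$, so no rival is defensible. Hence $c^*$ is the only winner.

If there is no vertex cover of size $k$, every attack leaves a rival $t$ with
$$L(t)<\Gamma-6<\Gamma-4\le M'(t,c^*).$$
Then $c^*$ is not defensible. ∎

*Proof of Theorem 4(c).* Membership in NP is Theorem 3.

For Young's rule, use the preceding instance with $\Lambda=3\Gamma$ in Lemma 5. After any attack, all margins are at most $2\Gamma$, and each candidate is last in mass at least $2\Gamma$. By Lemma 3, Young's rule agrees with maximin on every reachable society. Its winners there are defensible, so the preceding proof applies.

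For Dodgson's rule, add a candidate $o$ and take $\Theta=4$. For $i<j$ and every checker $u$, set
$$M(t_i,t_j)=\Gamma-\omega,\qquad M(o,c^*)=r\Gamma+2+\omega,\qquad M(c^*,u)=M(u,o)=(r+2)\Gamma .$$
For every $j$, set $M(c^*,t_j)=(r-j+1)\Gamma-\omega$. Every rival beats $o$ and the checkers of the other rivals by $\Gamma$. Margins between checkers are zero.

Take $\Lambda=(r+3)\Gamma$. By Lemma 3, the Dodgson score equals $D/2$ after every attack. Also, after every attack,
$$D(c^*)\ge r\Gamma+2,\qquad D(t)\le r\Gamma+\sum_{u\in P_t\cup Q_t}\max\{0,\,4+\Delta(u,t)\}.$$
For the second bound, the earlier rivals contribute at most $(j-1)\Gamma$ to $D(t_j)$, and $c^*$ contributes at most $(r-j+1)\Gamma$. Both bounds are tight for a canonical attack. The checkers and $o$ always have $D\ge(r+2)\Gamma-\omega$.

A canonical attack thus gives $D(c^*)=r\Gamma+2$, while every other candidate has $D\ge r\Gamma+4$. If there is no cover of size $k$, every attack leaves a rival with $D(t)\le r\Gamma<D(c^*)$. ∎

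The same instances limit what can be achieved in large discrete elections.

**Corollary 1.** *Fix constants $d$ and $\varepsilon>0$, and a discrete rule in class (a) or (b). Unless P = NP, the optimum of Bribery or CCDV with $n$ voters of $\tau$ types cannot be estimated in polynomial time within additive error $(m\tau)^d n^{1-\varepsilon}$.*

*Proof.* Lemmas 1 and 2 hold for discrete elections [5, 12]. An attack of mass at most $\beta+1/4$ differs from one of mass at most $\beta$ by at most $1/2$ in each margin. This does not affect the conclusions for no-instances in (a) and (b).

Multiply all masses by an integer $q$. The optimum is at most $q\beta$ in a yes-instance and exceeds $q\beta+q/4$ in a no-instance. The values $m$ and $\tau$ are unchanged, and $n$ grows linearly in $q$. For a polynomially large $q$, the gap exceeds twice the permitted error. ∎

### 4.4 Hardness for General Swap Costs

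**Theorem 5.** *Swap Bribery$_\infty$ with general costs is NP-hard under many-one reductions for every rule in Theorem 4, and for every neutral pairwise rule that never elects a covered candidate.*

The last class contains class (a), by Lemma 1. It also contains Borda, Black, Nanson and Baldwin. Indeed, if $t$ covers $c$, then $c$ is not a Condorcet winner, and $t$ has a larger Borda score than $c$ in every subset containing both.

Lemma 4 handles constraints that share one candidate. We now show that two disjoint inversions already make pricing hard. We reduce from Maximum Directed Cut in acyclic digraphs, which is NP-hard [15]. The input is a digraph on $[n]$ with $a$ arcs $(u,v)$, all satisfying $u<v$, and an integer $0\le K\le a$. The question is whether at least $K$ arcs leave some vertex set. Put
$$B=n(a+1)+a-K.$$

**The gadget voter.** It involves two candidates $t,t'$, two nonempty sets $P,Q$, and $3n+1$ *helpers* $e_v,x_v,d_v,z$. Its initial ranking is
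$$t\succ t'\succ e_1\succ x_1\succ d_1\succ\dots\succ e_n\succ x_n\succ d_n\succ z\succ P\succ Q\succ\text{rest}.$$
Its swap costs are as follows:

- All pairs within $P\cup Q$ and all pairs involving the rest are frozen. So are $(t,t')$, $(t,Q)$, $(z,P)$, and, for every $v$, the pairs $(t,d_v)$, $(e_v,Q)$, $(e_v,x_v)$ and $(x_v,d_v)$.
- The pairs $(x_v,z)$ and $(t',x_v)$ cost $a+1$.
- The pair $(d_u,e_v)$ costs 1 for every arc $(u,v)$.
- All other pairs cost 0.

Call a finite-cost ranking *good* if some $p\in P$ is above $t$ and some $q\in Q$ is above $t'$.

**Lemma 7.** *In a yes-instance, some ranking with $P\succ t\succ Q\succ t'$ costs at most $B$. In a no-instance, every good ranking costs at least $B+1$.*

*Proof.* Given $S\subseteq[n]$, consider
$$(e_v,x_v)_{v\in S}\succ z\succ P\succ t\succ(d_v)_{v\in S}\succ(e_v)_{v\notin S}\succ Q\succ t'\succ(x_v,d_v)_{v\notin S}\succ\text{rest}.$$
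This ranking respects all frozen pairs. It pays $a+1$ for each $x_v$, and at most 1 for each arc that does not leave $S$. This proves the first claim.

A good ranking has $z\succ p\succ t\succ q\succ t'$. Every $x_v$ therefore pays at least $a+1$, and pays twice if it lies between $z$ and $t'$. If this happens, the cost is at least $(n+1)(a+1)\ge B+1$.

Otherwise, let $S=\{v:x_v\succ z\}$ and consider an arc $(u,v)$. If $u\notin S$, then $e_v\succ q\succ t'\succ x_u\succ d_u$. If $v\in S$, then $e_v\succ x_v\succ z\succ t\succ d_u$. So every arc not leaving $S$ is paid for. At most $K-1$ arcs leave $S$, so the cost is at least $B+1$. ∎

Let $R=8(B+1)$. Take a set $Z$ of $R(3n+1)$ helpers, and allow further candidates outside $\{t,t'\}\cup P\cup Q\cup Z$. The *own set* of $t$ is $P$, and that of $t'$ is $Q$.

**Lemma 8.** *For any antisymmetric integer matrix $A$, one can construct in polynomial time a Swap Bribery$_\infty$ instance with these properties.*

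1. *In a yes-instance, some affordable move gives $M'=A$.*
2. *In a no-instance, after every affordable move, some $y\in\{t,t'\}$ satisfies*
$$M'(y,w)\ge A(y,w)+\begin{cases}8&\text{if $w$ is in the own set of $y$},\\-2&\text{if }w\in Z,\\0&\text{otherwise}.\end{cases}$$
3. *The margins of the further candidates always agree with $A$.*

*Proof.* Take $R$ gadget voters of mass 1 with disjoint sets of helpers. The budget is $RB$.

Call a pair *loose* if it consists of a helper and either another helper of the same gadget or a member of $\{t,t'\}\cup P\cup Q$. For each loose pair, add a *correcting voter* of mass 1 who ranks the pair adjacently. This pair costs 0, and all other pairs of this voter are frozen. Only one gadget voter and one correcting voter can alter a loose pair.

Add frozen McGarvey voters so that the margins equal $A$ in the following situation: all gadget voters have $P\succ t\succ Q\succ t'$, and each correcting voter opposes its gadget voter on its pair. Property 1 follows from Lemma 7. Property 3 holds because all pairs involving further candidates are frozen.

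For property 2, every loose margin stays within 2 of $A$. The only other margins that can change are those of $(t,P)$, $(t',Q)$ and $(t',P)$. The entries $A(t',p)$ are the smallest attainable values of these last margins.

By Lemma 7, good rankings receive gadget mass at most $RB/(B+1)=R-8$. So gadget mass at least 4 has $t\succ P$, or gadget mass at least 4 has $t'\succ Q$. The corresponding margins exceed $A$ by at least 8. ∎

*Proof of Theorem 5.* First consider a neutral pairwise rule that avoids covered candidates. Let $A$ orient its arcs as in $H_N$, where $N=|Z|+1$. The margins are 4 between clusters and 2 within clusters. Let $c^*,t,t'$ be the heads of $C_{00},C_{02},C_{20}$, respectively, and put
$$Z=C_{00}\setminus\{c^*\},\qquad P=C_{01},\qquad Q=C_{10}\cup C_{11}\cup C_{12}.$$
When the margins equal $A$, all non-heads are covered and the heads are symmetric. So $c^*$ wins in a yes-instance.

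In a no-instance, take $y$ from Lemma 8. The margins of $c^*$ are 2 over $Z$, 4 over $P\cup Q$, and $-4$ over everybody else. The margins of $y$ are at least $4-2$ over $Z$, and at least $-4+8$ over its own set. They are at least 4 over the other one of $P,Q$, and at least $-4$ elsewhere. Since $y$ also beats $c^*$, it covers $c^*$.

For classes (b) and (c), take $P=\{p\}$ and $Q=\{q\}$, with $c^*$ as the only further candidate. For $y\in\{t,t'\}$ and $h\in Z$, set
$$A(y,c^*)=A(y,h)=2,\qquad A(c^*,p)=A(c^*,q)=A(c^*,h)=6,\qquad A(p,t)=A(q,t')=8.$$
All remaining pairs have margin zero. Add frozen rankings together with their reverses so that mass 2 ranks $c^*$ last, and each of $t,t'$ is immediately above $c^*$ in mass 1.

When the margins equal $A$, we have $L(c^*)=2$ and $L(p)=L(q)=6$. Thus $c^*$ is the only defensible candidate. By Lemma 3, its Dodgson and Young scores are both 2, while all other scores are at least 3. So $c^*$ wins in a yes-instance.

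In a no-instance, Lemma 8 gives an unbeaten candidate $y$ who beats $c^*$. Then $c^*$ is not defensible. Its Dodgson and Young scores are positive, while those of $y$ are zero. ∎

Our last result needs a single axiom, and no neutrality.

**Theorem 6.** *Suppose that a rule elects only weak Condorcet winners whenever one exists. Then its Swap Bribery$_\infty$ problem is NP-hard under Turing reductions, even with costs in $\{0,1,\infty\}$.*

*Proof.* Let $(G=(V,E),k)$ be a Vertex Cover instance with $E\ne\emptyset$ and $1\le k\le|V|$. The candidates are $V\cup E\cup\{z\}$.

For every vertex $v$, create a type of mass $k+1$ with ranking $E_v\succ z\succ v\succ\text{rest}$, where $E_v$ is the set of edges at $v$. Swapping $v$ with $z$ costs 1, swapping $v$ with a member of $E_v$ costs 0, and all other pairs are frozen. Add frozen voters so that
$$M(v,e)=-2k\ \ (e\in E_v),\qquad M(e,z)=2\ \ (e\in E),\qquad M(z,v)=2k+4\ \ (v\in V),$$
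with all other margins zero. The vertices and $z$ are always beaten. An edge is beaten only if more than $k$ is spent on the type of one of its endpoints.

Obtain $I_v$ by moving $v$ to the top in its whole type and freezing that type. Its budget is $(k-1)(k+1)$. Query $I_v$ with preferred candidate $c$, for every $v$ and every $c\in V\cup\{z\}\cup E_v$. Each such $c$ is beaten after every affordable move in $I_v$.

Suppose $S$ is a cover of size $k$. Move every $v\in S$ to the top of its type, and let $c$ be any winner of the resulting society. Choose $v\in S$, taking an endpoint of $c$ if $c$ is an edge. This society is affordable in $I_v$, so one query is positive.

Suppose there is no such cover. In $I_v$, more than $k$ can be spent on at most $k-1$ types. Their vertices together with $v$ miss some edge, and that edge is a weak Condorcet winner. The queried candidate is beaten, so it loses. All queries are negative. ∎

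The rule $\mathrm{Black}_s$ with constant $s$ is neutral, pairwise and Condorcet-consistent. By Theorem 2, its Swap Bribery$_\infty$ problem is polynomial. So Condorcet consistency can replace neither the covering assumption in Theorem 5 nor the assumption of Theorem 6.

## 5 Future Work

**The Smith criterion.** Black's rule can elect a candidate outside the top cycle. Is Bribery$_\infty$ hard for every rule that never does so? Our techniques do not decide this.

**Approximation.** The gaps in Theorem 4 are inverse polynomial fractions of the population. Which of these rules can be attacked efficiently with an error of a fixed number of percentage points?

**Other costs.** Theorems 5 and 6 use frozen pairs, as the model of [14] permits. We do not know whether they hold in the same generality with finite costs. For Dodgson and Young, Shift Bribery$_\infty$ and Swap Bribery$_\infty$ with unit or additively separable costs are in NP by Theorem 3, but their hardness remains open.
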